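\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\tl}{\triangleleft}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGammaL}{P\Gamma L}
\DeclareMathOperator{\PAut}{PAut}

\begin{document}

\title[Full cycles and cyclic codes]{Permutation groups containing a full cycle,\\ and the automorphism groups of cyclic codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Burnside's theorem on groups of prime degree to the permutation groups of arbitrary degree that contain a full cycle. Such a group either has a normal subgroup of one of two wreath-like kinds, or is built from affine maps and an explicit list of groups. From this we determine, recursively, the permutation automorphism group of every cyclic code whose length is not divisible by the characteristic. As applications, we characterize the cyclic codes that have only affine automorphisms, when $4$ does not divide the length, and we show that almost all primitive cyclic codes have no automorphisms beyond those generated by the shift and the Frobenius map.
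\end{abstract}

\keywords{permutation group, full cycle, cyclic code, automorphism group}

\maketitle

\section{Introduction}

Our subject begins with a theorem that Burnside published in 1901. To state it, let $S_n$ act on $\Z_n$, let $\tau(x)=x+1$, and let $C=\langle\tau\rangle$. We identify subgroups of $C$ with subgroups of $\Z_n$. The normalizer of $C$ is the group $\AGL(1,\Z_n)$ of maps $x\mapsto tx+b$.

\begin{theorem}[Burnside \cite{Bur}]
If $n$ is prime and $C\le G\le S_n$, then $G\le\AGL(1,\Z_n)$ or $G$ is doubly transitive.
\end{theorem}

Schur \cite{Sch} showed that for composite $n$ a primitive overgroup of $C$ is doubly transitive, and all primitive overgroups are now known (Theorem~\ref{jones}). Much less is known about the imprimitive ones. Dobson and Witte \cite{DW} extended Burnside's theorem to degree $p^2$, Dobson \cite{Dob} studied odd prime-power degree, and Li and Praeger \cite{LP} treated the almost simple and the innately transitive groups. For the automorphism groups of circulant digraphs there is a structure theory in every degree, due to Leung and Man \cite{LM} and to Evdokimov and Ponomarenko \cite{EP}.

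The corresponding problem for cyclic codes is a long-standing one (see \cite{Ch}), and it involves groups that are not automorphism groups of digraphs. Answers are known for codes with a primitive group \cite{BK}, for affine-invariant extended codes \cite{BC}, and for irreducible codes \cite{FHLX}. Prime and prime-power lengths are studied in \cite{GG}. Muzychuk \cite{Muz} solved the related equivalence problem.

In this paper we prove a form of Burnside's theorem for every $n$, and we use it to describe the groups of all cyclic codes whose length is not divisible by the characteristic. The building blocks are the following.

\begin{definition}\label{atom}
An \emph{atom} is one of the following permutation groups $P$, together with a regular cyclic subgroup $M$.
\begin{enumerate}
\item[(a)] $S_m$ with $m\ge4$, or $A_m$ with $m\ge5$ odd.
\item[(b)] $\GL(d,q)/S$ acting on $\F_{q^d}^*/S$, where $d\ge2$, $q^d>4$ and $S\le\F_q^*$. Here $M=\F_{q^d}^*/S$ acts by multiplication.
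\item[(c)] $\PGammaL(2,8)$ of degree $9$ with $M\not\le\PSL(2,8)$; $\PSL(2,11)$ or $\Mat_{11}$ of degree $11$; or $\Mat_{23}$ of degree $23$.
\item[(d)] $\Z_2\times\PSL(3,2)$ of degree $14$, or $\Z_2\times\Mat_{11}$ of degree $22$, where the simple factor is transitive, with point stabilizer $A_4$ or $A_6$ respectively.
\end{enumerate}
We write $Y$ for the centre of $P$, which lies in $M$, and we put $e=|M|$ and $m=|M:Y|$. In (b) we have $m=(q^d-1)/(q-1)$. In every case $P=P'M$ and $|P:P'|<e$.

Suppose $e\mid n$ and $\gcd(m,n/e)=1$. Identify $M$, and the set on which it acts, with the subgroup of order $e$ in $\Z_n$, by any isomorphism. Then $\Z_n=M+m\Z_n$ and $M\cap m\Z_n=Y$. So a permutation $g$ of $M$ that centralizes $Y$ extends to $\Z_n$ by
\[ g(x+y)=g(x)+y\qquad(x\in M,\ y\in m\Z_n). \]
In this way $P$ becomes a subgroup of $S_n$, which we call an atom \emph{spread over} $\Z_n$. We put $\hat P=S_m$ if $P=A_m$, and $\hat P=P$ otherwise.
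\end{definition}

Our first result is proved at the end of \S\ref{groups}.

\begin{theorem}\label{main1}
If $C\le G\le S_n$, then at least one of the following holds.
\begin{enumerate}
\item $G$ has an elementary abelian normal subgroup that is not semiregular.
\item There are a subgroup $U\ne\Z_n$ and an atom $P$ spread over $U$, with $T=P'$ simple, such that $G$ has a normal subgroup $T^{\,n/|U|}$. This is the direct product of the translates of $T$, one acting on each coset of $U$.
\item $G$ has normal subgroups $Z\le C$ and $P_1,\dots,P_s$, with $s\ge0$, that centralize one another. Each $P_i$ is a spread atom, the numbers $m_i$ are pairwise coprime, $n=|Z|m_1\cdots m_s$, and
\[ G\le\hat P_1\cdots\hat P_s\,\AGL(1,\Z_n). \]
\end{enumerate}
\end{theorem}

Now let $\F$ be a field whose characteristic $r\ge0$ does not divide $n$. A \emph{cyclic code} of length $n$ is a $\tau$-invariant subspace $D$ of $\F^{\Z_n}$. After extending scalars, $D$ is spanned by the vectors $x\mapsto\zeta^{ax}$ with $a$ in some set $I(D)\subseteq\Z_n$, where $\zeta$ is a primitive $n$th root of unity. For a family $\D$ of cyclic codes, $\PAut(\D)$ denotes the group of permutations that preserve each member of $\D$. We work with families because the recursion requires them.

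\begin{definition}\label{composite}
Let $0\ne L\le U\ne\Z_n$, and let $\pi_L$ be the map that averages a vector over each coset of $L$. We call $D$ \emph{$(L,U)$-composite} if $(1-\pi_L)D$ is the direct sum of its restrictions to the cosets of $U$. Equivalently, $I(D)\setminus|L|\Z_n$ is a union of cosets of $|U|\Z_n$.

Suppose every $D\in\D$ is $(L,U)$-composite. Let $\D^{\rm out}$ consist of the codes $\pi_LD$, viewed on $\Z_n/L$. Let $\D^{\rm in}$ consist of the restrictions to $U$ of the codes $(1-\pi_L)D$, together with the code $\pi_L\F^U$. Both are families of cyclic codes of length less than $n$. Let $W(L,U)$ be the group of all $g\in S_n$ such that
\begin{itemize}
\item $g$ permutes the cosets of $U$, and its restriction to each coset, composed with translations so as to map $U$ to $U$, lies in $\PAut(\D^{\rm in})$; and
\item the permutation that $g$ then induces on $\Z_n/L$ lies in $\PAut(\D^{\rm out})$.
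\end{itemize}
This is a generalized wreath product, of the kind used for circulants in \cite{EP}.
\end{definition}

The proof of our second result is at the end of \S\ref{codes}.

\begin{theorem}\label{main2}
Let $\D$ be a family of cyclic codes of length $n$ over a field of characteristic $r\nmid n$, and let $G=\PAut(\D)$. At least one of the following holds.
\begin{enumerate}
\item For some $L$ and $U$, every code in $\D$ is $(L,U)$-composite, and $G=R\cdot W(L,U)$, where $R$ is trivial or is a normal subgroup $T^{\,n/|U|}$ as in Theorem~\ref{main1}(2).
\item $G=P_1\cdots P_s\cdot\bigl(G\cap\AGL(1,\Z_n)\bigr)$, where $s\ge0$, and the $P_i$ are normal spread atoms that centralize one another and have pairwise coprime $m_i$. Each $P_i$ is one of:
\begin{itemize}
\item $S_m$;
\item $\GL(d,q)/S$, with $q$ a power of $r$;
\item $\PSL(2,11)$ or $\Z_2\times\Mat_{11}$, with $r=3$;
\item $\Mat_{23}$, with $r=2$.
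\end{itemize}
\end{enumerate}
\end{theorem}

The atoms in (2) are familiar from repetition codes, punctured Reed--Muller codes and Golay codes. The theorem says that no length produces any others. Lemma~\ref{slices} describes the codes that admit a given atom.

A cyclic code over $\F_q$ always admits $\tau$ and $x\mapsto qx$. It is called \emph{standard} if these two maps generate its group. Berger and Charpin conjectured that almost all cyclic codes are standard (see \cite{Ch,FHLX}). Corollary~\ref{almostall} proves this for a wide class of lengths, including the primitive lengths $q^k-1$.

In \S\ref{known} we collect the facts that we need about primitive groups and their modules. The classification of finite simple groups enters through Theorem~\ref{jones}. In \S\ref{groups} we study a minimal block system above the core of $C$. In \S\ref{codes} we take up the three cases of Theorem~\ref{main1} in turn. The applications, and the problems that remain, are in \S\ref{applications}.

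\section{Known results}\label{known}

\subsection{Primitive groups with a full cycle}

\begin{theorem}[Feit \cite{Feit}, Jones \cite{Jones}]\label{jones}
A primitive group $X$ of degree $m\ge2$ that contains an $m$-cycle is one of the following:
\begin{enumerate}
\item a subgroup of $\AGL(1,\Z_m)$, with $m$ prime;
\item $S_m$, or $A_m$ with $m$ odd;
\item a group with $\PGL(d,q)\le X\le\PGammaL(d,q)$, where $m=(q^d-1)/(q-1)$;
\item $\PSL(2,11)$ or $\Mat_{11}$ with $m=11$, or $\Mat_{23}$ with $m=23$.
\end{enumerate}
In (3), every regular cyclic subgroup is a Singer subgroup of $\PGL(d,q)$, unless $(d,q)=(2,8)$.
\end{theorem}

Thus $X$ is affine of prime degree, or $X=S_4$, or the socle of $X$ is a doubly transitive nonabelian simple group with solvable quotient. We use the automorphism groups and Schur multipliers of these simple groups as listed in \cite{Atlas}. The next three lemmas are easy consequences of known facts.

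\begin{lemma}\label{fixcycle}
Let $X$ be as in Theorem~\ref{jones}, and either nonsolvable or $S_4$. An automorphism $\alpha$ of $X$ that fixes an $m$-cycle $\lambda$ is conjugation by a power of $\lambda$.
\end{lemma}

\begin{proof}
If $\alpha$ permutes the point stabilizers, then it is induced by a permutation. This permutation commutes with $\lambda$, so it is a power of $\lambda$.

There are three other possibilities to exclude. An outer automorphism of $S_6$ fixes no $6$-cycle. An outer automorphism of $\PSL(2,11)$ fixes no element of order $11$. Finally, $\alpha$ might be induced by a correlation $\delta$ of a projective space, with $d\ge3$. Use $\lambda$ to label the points by $\Z_m$, so that the hyperplanes are the translates of a difference set $\Delta$. Since $\delta$ commutes with $\lambda$, there are constants $a$ and $b$ with $\delta(x)=\Delta+x+a$ and $\delta(\Delta+y)=y+b$. Preservation of incidence gives $\Delta=(b-a)-\Delta$. But $-1$ is never a multiplier of a nontrivial cyclic difference set \cite{Bau}.
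\end{proof}

\begin{lemma}\label{frattini}
Let $P$ be an atom, let $T=P'$, and let bars denote the action on the $m$ orbits of $Y$. Let $N$ be the normalizer of $\bar T$ in $S_m$. Then $\bar P\tl N$. Unless $P=A_m$, we have $N=\bar T\cdot N_N(\bar M)$.
\end{lemma}

\begin{proof}
The group $N$ is $S_m$, $\PGammaL(d,q)$ or $\bar T$, and the first assertion follows. The second is the Frattini argument if $m$ is prime, and it is clear if $N=\bar P=\bar T\bar M$. In the remaining case $\bar P=\PGL(d,q)$ and $\bar M$ is a Singer subgroup. Then $N$ is generated by $\bar P$ and the Frobenius map of $\F_{q^d}$, which normalizes $\bar M$.
\end{proof}

\begin{lemma}\label{affine}
If a group with a full cycle has a regular normal elementary abelian subgroup of order $\ell^j>1$, with $\ell$ prime, then $j=1$ or $\ell^j=4$.
\end{lemma}

\begin{proof}
The group embeds in $\GL(j+1,\ell)$, which has an element of order $\ell^j$ only if $j+1>\ell^{j-1}$.
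\end{proof}

\subsection{Modules}

In this subsection the field is algebraically closed, of characteristic $r$.

\begin{theorem}[\cite{Mor,Brauer}]\label{modules}
\begin{enumerate}
\item Suppose $r\nmid m$. The zero-sum submodule of the permutation module of degree $m$ is irreducible for $S_m$, for $A_m$ with $m\ge5$, for $\PSL(2,8)$ with $m=9$, and for $\Mat_{11}$ with $m=11$. The same holds for $\PSL(2,11)$ with $m=11$ if $r\ne3$, and for $\PSL(3,2)$ with $m=7$ and $\Mat_{23}$ with $m=23$ if $r\ne2$.
\item The module of $\PSL(3,2)$ induced from the sign character of $S_4$ is irreducible if $r\nmid14$. The module of $\Mat_{11}$ induced from the character of order $2$ of $\Mat_{10}$ is irreducible if $r\nmid66$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Bardoe and Sin \cite{BS}]\label{bardoesin}
Let $q=r^f$. The module of $\GL(d,q)$ consisting of all functions on $\F_q^d$ has one composition factor for each tuple $(a_0,\dots,a_{f-1})$ with $0\le a_j\le d(r-1)$. This factor consists of classes of functions that are homogeneous of degree $\sum a_jr^j$ modulo $q-1$.
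\end{theorem}

\section{Burnside's theorem in arbitrary degree}\label{groups}

If $C\le G$, then every $G$-invariant partition consists of the orbits of a subgroup of $C$. We call such a subgroup a \emph{block subgroup} for $G$. An intersection of block subgroups is a block subgroup. When subgroups $Z<L\le C$ are given, we write $\bar B$ for the set of $Z$-orbits in an $L$-orbit $B$.

We will often use three elementary facts. The centralizer of a transitive group is semiregular. A transitive abelian group is its own centralizer. A doubly transitive group of degree at least $3$ has trivial centralizer.

\begin{lemma}\label{split}
Let $Z<L\le C$, let $m=|L:Z|$, and let $C^*$ be the subgroup of index $m$ in $C$. Suppose $J\le S_n$ is normalized by $C$, centralizes $Z$, fixes each $L$-orbit $B$, and acts doubly transitively on each $\bar B$ with kernel $J\cap Z$. Suppose also that either $J$ is perfect, or $J$ contains $L$ and induces $S_4$ on $\bar B$. Then $C=LC^*$, and $C^*$ centralizes $J$.
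\end{lemma}

\begin{proof}
Let $\bar K$ be the group that $JL$ induces on the set of all $Z$-orbits. An element of $\bar K$ that is trivial on one $\bar B$ centralizes the image of $J$, and so is trivial on every $\bar B$. Hence $\bar K$ may be identified with a group as in Lemma~\ref{fixcycle}. Now $\tau$ normalizes $\bar K$ and centralizes $L$. So it acts on $\bar K$ as some element of $L$ does. Since $L/Z$ acts faithfully on $\bar K$, the kernel of the action of $C$ on $\bar K$ has index $m$. Thus this kernel is $C^*$, and $C=LC^*$.

For $c\in C^*$, the map $g\mapsto[g,c]$ is a homomorphism from $J$ to $Z$. It is trivial on $J'$ and on $J\cap L$, and these two subgroups generate $J$.
\end{proof}

\begin{lemma}\label{identify}
In Lemma~\ref{split}, assume that $J$ is perfect, and let $M\le C$ have the same orbits as $J$. Then $P=JM$ is a spread atom, with $P'=J$ and $Y=M\cap Z$.
\end{lemma}

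\begin{proof}
Put $Y=M\cap Z$. We have $MZ=L$, so $|M:Y|=m$, $MC^*=C$ and $M\cap C^*=Y$. As $C^*$ centralizes $P$, the group $P$ is faithful on the $M$-orbit $\Delta$ of $0$, and its action on $\Z_n$ is obtained by spreading. It remains to identify $P$ on $\Delta$. By Theorem~\ref{jones}, $J/(J\cap Z)$ is the simple socle of a group in that list. Also $J\cap Z\le Y$.

We first note:
\begin{equation}\label{fibre}
\text{a permutation of $\Delta$ that normalizes $J$ and fixes each $Y$-orbit lies in $Y$.}
\end{equation}
Indeed, such a permutation centralizes $J/(J\cap Z)$. So it centralizes the perfect group $J$, and the centralizer of $J$ is semiregular. In particular, $P$ is a central extension by $Y$ of the group it induces on the $Y$-orbits.

Let $H$ be the stabilizer in $J$ of the $Y$-orbit of $0$. It acts on this orbit through a surjection $\theta\colon H\to Y$, which is injective on $J\cap Z$. The kernel of $\theta$ is the point stabilizer $J_0$. Furthermore $J\le Y\wr S_m$. The product of the coordinates is a homomorphism $Y\wr S_m\to Y$ that is trivial on $J$ and takes $y\in Y$ to $y^m$. Hence $|J\cap Z|$ divides $m$.

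\emph{Case 1. The socle is $A_m$, with $m\ge6$.} If $m=6$, then $P/Y=S_6$, whose Schur multiplier has order $2$. So $|J\cap Z|\le2$ for every $m$. In the double cover of $A_m$ the preimage of $A_{m-1}$ is perfect, so $H$ is perfect in any case. Thus $Y=1$, and $P$ is an atom of type (a).

\emph{Case 2. The socle is as in Theorem~\ref{jones}(4).} Then $J$ is simple, and $H$ is $A_5$, $\Mat_{10}$ or $\Mat_{22}$. So $Y=1$, except that $|Y|=2$ is possible for $\Mat_{11}$. As $m$ is prime, $P=Y\times J$. This is an atom of type (c) or (d).

\emph{Case 3. The socle is $\PSL(d,q)$.} This includes $A_5=\PSL(2,4)$. Since $m$ is prime to $q$, the exceptional multipliers play no role, and $J$ is a quotient of $\SL(d,q)$. If $(d,q)=(3,2)$, then $H=S_4$, so $|Y|\le2$ and $P=Y\times J$. This is an atom of type (b) or (d).

Otherwise, the derived subgroup of the stabilizer of a projective point in $\SL(d,q)$ is the stabilizer of a vector. So $\Delta$ is the set of orbits of some $S\le\F_q^*$ on the nonzero vectors, and $Y=\F_q^*/S$. A generator $\mu$ of $M$ acts on the projective points as some semilinear map does. By \eqref{fibre}, $\mu$ is itself induced by a semilinear map. If its image generates a Singer subgroup, then $P$ has type (b). If not, then $(d,q)=(2,8)$, and $\mu$ involves a nontrivial field automorphism. Since $\mu$ centralizes $Y$, we get $Y=1$ and $P=\PGammaL(2,8)$.
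\end{proof}

For the rest of this section, assume that $C\le G\le S_n$ and that Theorem~\ref{main1}(1) fails. An abelian normal subgroup that is not semiregular has a characteristic elementary abelian subgroup that is not semiregular. Hence
\begin{equation}\label{semireg}
\text{every abelian normal subgroup of $G$ is semiregular.}
\end{equation}
Let $Z$ be the largest subgroup of $C$ that is normal in $G$, and let $G_1\ge C$ be the centralizer of $Z$ in $G$. The kernel of $G_1$ on the $Z$-orbits is abelian and normal in $G$. By \eqref{semireg},
\begin{equation}\label{kernel}
\text{the kernel of $G_1$ on the $Z$-orbits is $Z$.}
\end{equation}

Suppose $Z\ne C$. Let $L=\langle\lambda\rangle$ be a block subgroup that is minimal subject to $L>Z$, and put $m=|L:Z|$. Let $K\tl G$ be the kernel of $G_1$ on the $L$-orbits, so $L\le K$. The stabilizer in $G$ of an $L$-orbit $B$ induces on $\bar B$ a primitive group $X$ that contains an $m$-cycle.

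\begin{lemma}\label{solvable}
If $X$ is solvable, then $X=S_4$, and $K$ induces $S_4$ on each $\bar B$, with kernel $Z$.
\end{lemma}

\begin{proof}
Either $m$ is a prime $\ell$, or $X=S_4$ and we put $\ell=2$. Let $N\tl G$ consist of the elements of $K$ that act on every $\bar B$ as elements of the socle. It contains $\lambda$ in the first case and $\lambda^2$ in the second, so it induces the whole socle on each $\bar B$. By \eqref{kernel}, $E=N/Z$ is an elementary abelian $\ell$-group. Let $E_B$ be its kernel on $\bar B$. Then $|E:E_B|=m$, and $E_B=N_xZ/Z$ for $x\in B$.

\emph{Step 1. Suppose $N$ is not semiregular. Then the commutator is a nondegenerate alternating form on $E$, preserved by $G_1$. The subspaces $E_B$ are totally isotropic, and they are not all equal.}

By \eqref{semireg}, $N$ is not abelian. By the minimality of $L$, the centre of $N$ has the same orbits as $Z$ or as $L$. In the latter case $N$ would be abelian on each $B$, and hence abelian. So the centre of $N$ is $Z$, by \eqref{kernel}. This gives the form. Since $[N_x,N_x]\le N_x\cap Z=1$, the group $N_xZ$ is abelian. If all $E_B$ were equal, it would be normal in $G$, contrary to \eqref{semireg}.

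In particular, $\dim E_B\le\dim E/E_B$ in the situation of Step~1.

\emph{Step 2. The number $m$ is not prime.} Suppose it is. If $N$ is semiregular, then $N=L$, contrary to the choice of $Z$. So Step~1 applies, and $\dim E=2$. The element $\tau$ preserves the form and fixes the nonzero vector $\lambda Z$. So it acts trivially or as a transvection. It permutes the lines $E_B$ transitively, and these are not all equal, and differ from $L/Z$. They are therefore all $\ell$ of the lines other than $L/Z$. As $G$ permutes them, it fixes $L/Z$. Thus $L\tl G$, again a contradiction.

Now $X=S_4$. The group that $K$ induces on $\bar B$ is normal in $X$ and contains a $4$-cycle, so it is $S_4$. Hence $K$ is irreducible on $E/E_B$, and $\lambda$ acts there as a transvection.

\emph{Step 3. The group $N$ is semiregular.} If not, choose $E_B\ne E_{B'}$. These are $K$-invariant and have the same dimension, which is at most $2$. The image of $E_B$ in $E/E_{B'}$ is nonzero, so $E=E_B\oplus E_{B'}$. Write $\lambda^2Z=w+w'$ accordingly. Both $w$ and $w'$ are fixed by $\lambda$. Since $\lambda$ is a transvection on $E_B\cong E/E_{B'}$, we have $w=\lambda u-u$ for some $u\in E_B$. It follows that $w$ is orthogonal to $w'$.

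Represent $w$ and $w'$ by elements $y\in N_x$ and $y'\in N_{x'}$, where $x\in B$ and $x'\in B'$. They commute, and their squares are trivial, because they lie in $Z$ and fix a point. So $\lambda^4$ is a square in $Z$. This is impossible, because $\lambda^4$ generates $Z$, and $Z$ contains the subgroup $N'$ of order $2$.

Thus $E_B=1$ for all $B$. An element of $K$ that is trivial on one $\bar B$ now centralizes $E$. So it centralizes the regular Klein group on every $\bar B'$, and hence lies in $N$. Since $E_B=1$, it lies in $Z$.
\end{proof}

\begin{lemma}\label{oneatom}
Either Theorem~\ref{main1}(2) holds, or $G$ has a normal spread atom $P$ with $MZ=L$ and $Y=M\cap Z$. In the latter case, the subgroup $C^*$ of index $m$ in $C$ is a block subgroup.
\end{lemma}

\begin{proof}
\emph{Case 1. $X$ is solvable.} Lemmas~\ref{solvable} and~\ref{split} show that $C=LC^*$ and that $C^*$ centralizes $K$. Keep $N$ and $E\cong\Z_2^2$ as above, and write $Z=Z_2\times Z_0$, where $Z_2$ is a $2$-group and $|Z_0|$ is odd.

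Suppose $Z_2\ne1$. Squaring induces a $K$-invariant map from $E$ to $Z/Z^2$. It is nontrivial at $\lambda^2Z$, and hence at all three nonzero vectors. The identity $(y_1y_2)^2=y_1^2y_2^2[y_2,y_1]$, applied to representatives of a basis of $E$, shows that $[y_2,y_1]$ is an involution that is not a square in $Z$. So $|Z_2|=2$, and the Sylow $2$-subgroup of $N$ is $Q_8$.

A central extension of $S_4$ by a group of odd order splits. So, in either case, $K=Z_0\times P$, where $P\tl G$ is generated by the $2$-elements of $K$. This group contains the point stabilizer $K_x\cong S_3$. It also contains the Sylow $2$-subgroup $M$ of $L$, which has the same orbits as $P$. If $Z_2=1$, then $P$ acts on each orbit as $S_4$. Otherwise it acts as $Q_8\rtimes S_3$, where $Q_8$ is regular and $S_3$ is a complement to the inner automorphisms in $\operatorname{Aut}(Q_8)\cong S_4$. These complements are conjugate, so $P$ acts as $\GL(2,3)$ does on the nonzero vectors. Thus $P$ is a spread atom.

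\emph{Case 2. $X$ is not solvable.} The last term of the derived series of $K/Z$ is a subdirect product of the simple socles on the sets $\bar B$. By Scott's lemma \cite{Scott}, it is a direct product $\bar T_1\times\dots\times\bar T_k$ of simple groups, and for each $B$ exactly one factor acts nontrivially on $\bar B$. Let $T_j$ be the derived subgroup of the preimage of $\bar T_j$ in $K$. It is perfect. If $\bar T_j$ is trivial on $\bar B$, then $T_j$ induces an abelian group on $B$, and so is trivial on $B$. Thus the supports of the $T_j$ form a block system. Let $U$ be its block subgroup.

If $k\ge2$, then $T_j\cap Z=1$, so each $T_j$ is simple. Lemma~\ref{identify}, applied on $U$, gives Theorem~\ref{main1}(2).

If $k=1$, the same lemma gives a spread atom $P=T_1M$. An element of $K$ that is trivial on one $\bar B$ centralizes $\bar T_1$, so it is trivial on every $\bar B$. Hence $K/Z$ is faithful on $\bar B$. By Lemma~\ref{frattini}, the stabilizer $G_B$ normalizes $PZ$. Since $G=G_BC^*$, we have $PZ\tl G$. Now $P$ is the kernel of $PZ$ on the orbits of $T_1\tl G$, so $P\tl G$.

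Finally, in both cases the centralizer of $P$ in $G$ is normal and contains $C^*$. Suppose its orbits were larger than those of $C^*$. Since $C=LC^*$, one of its elements would then move a point of some $\bar B$ to another point of $\bar B$. This is impossible, as $P$ is doubly transitive on $\bar B$. So $C^*$ is a block subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Assume that (1) and (2) fail. If $Z=C$, then (3) holds with $s=0$. Otherwise, let $L_1,\dots,L_s$ be all the block subgroups that are minimal subject to properly containing $Z$. Let $P_i$, $M_i$, $m_i$ and $C_i^*$ be given by Lemma~\ref{oneatom}. For $i\ne j$ we have $L_i\cap L_j=Z$. So $m_i$ and $m_j$ are coprime, and $L_j\le C_i^*$. The block subgroup $\bigcap C_i^*$ contains $Z$ and contains no $L_i$, so it equals $Z$. Hence $n=|Z|m_1\cdots m_s$ and $C=L_1\cdots L_s$.

For $i\ne j$, the group $[P_i,P_j]\le G_1$ fixes every $L_i$-orbit and every $L_j$-orbit. By \eqref{kernel} it lies in $Z$. So for $h\in P_j$ the map $g\mapsto[g,h]$ is a homomorphism from $P_i$ to $Z$. It is trivial on $P_i'$ and on $M_i\le C_j^*$, so $[P_i,P_j]=1$. The spread groups $A_m$ and $S_m$ have the same centralizer in $S_n$, so the groups $\hat P_i$ also centralize one another.

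Let $\Delta_i$ be the set of the $m_i$ orbits of $C_i^*$. Then $P_iZ/Z$ is faithful on $\Delta_i$, and $\hat P_j$ is trivial on $\Delta_i$ for $j\ne i$. Given $g\in G$, use Lemma~\ref{frattini} to choose $h_i\in\hat P_i$ such that, on $\Delta_i$, the element $h_i^{-1}g$ normalizes the image of $L_i$. The element $u=(h_1\cdots h_s)^{-1}g$ normalizes $Z$ and each $P_iZ$, and hence each $L_i$. So it normalizes $C$, and $u\in\AGL(1,\Z_n)$.
\end{proof}

\section{Overgroups that preserve a code}\label{codes}

Extending the field changes neither $\PAut(\D)$ nor the property of being composite. So in this section $\F$ is algebraically closed. We write $V=\F^{\Z_n}$ and $G=\PAut(\D)$.

\begin{lemma}\label{wreath}
If every code in $\D$ is $(L,U)$-composite, then $W(L,U)$ consists of the elements of $G$ that permute the cosets of $L$ and the cosets of $U$.
\end{lemma}

\begin{proof}
A permutation of $U$ preserves $\pi_L\F^U$ if and only if it permutes the cosets of $L$. So the elements of $W(L,U)$ preserve both partitions. Any $g$ that preserves both partitions commutes with $\pi_L$. It therefore preserves $D$ if and only if it preserves $(1-\pi_L)D$ and $\pi_LD$. These are the two conditions in Definition~\ref{composite}.
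\end{proof}

\begin{lemma}\label{case1}
If $G$ satisfies Theorem~\ref{main1}(1), then Theorem~\ref{main2}(1) holds with $R=1$.
\end{lemma}

\begin{proof}
Let $E\tl G$ be an elementary abelian $\ell$-group that is not semiregular, and let $M=\langle\mu\rangle$ be the block subgroup of its orbits. Then $\ell\mid n$, so $\ell\ne r$. Let $E_B$ be the kernel of $E$ on an orbit $B$. The points with a given stabilizer in $E$ form a block. Let $U\ge M$ be the corresponding block subgroup. Since $E$ is not semiregular, $U\ne C$.

By Lemma~\ref{affine}, either $|M|=\ell$, or $|M|=4$ and $G_B$ induces $S_4$ or the dihedral group of order $8$ on $B$. In the dihedral case put $L=\langle\mu^2\rangle$, and otherwise put $L=M$. In each case $L$ is a block subgroup.

We claim that if a character $\chi$ of $E$ occurs both in $(1-\pi_L)\F^B$ and in $\F^{B'}$, then $E_B=E_{B'}$. As these groups have the same order, it suffices to show that $E_{B'}\le E_B$. If $|M|=\ell$, then $E_{B'}\le\ker\chi=E_B$.

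If $|M|=4$, then $\mu$ interchanges two of the three nontrivial characters of $E/E_B$. In the dihedral case, $\chi$ is one of these two. In the other case we may assume this, after replacing $\chi$ and $B'$ by their images under an element of $G_B$. Since $\mu$ fixes $B'$, the character $\chi^\mu$ also occurs in $\F^{B'}$. Thus $E_{B'}\le\ker\chi\cap\ker\chi^\mu=E_B$, and the claim is proved.

For $D\in\D$, the $E$-module $(1-\pi_L)D$ is the sum of its isotypic components. By the claim, each of them is supported on one coset of $U$. So $D$ is $(L,U)$-composite, and $G=W(L,U)$ by Lemma~\ref{wreath}.
\end{proof}

\begin{lemma}\label{case2}
If $G$ satisfies Theorem~\ref{main1}(2), then Theorem~\ref{main2}(1) holds with $R=T^{\,n/|U|}$.
\end{lemma}

\begin{proof}
Write $P=TM$, and let $L=M\cap T$, computed on $U$. Since $|P:P'|<|M|$, we have $L\ne1$. Regard $L$ as a subgroup of $C$. Each $\lambda\in L$ is then a product $\prod t_j$, where $t_j\in R$ is supported on the $j$th coset of $U$. For $v\in D\in\D$, the restriction of $(\lambda-1)v$ to that coset is $(t_j-1)v$, which lies in $D$ and is killed by $\pi_L$. The vectors $(\lambda-1)v$ span $(1-\pi_L)D$. Hence $D$ is $(L,U)$-composite.

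The group $G$ permutes the cosets of $U$, as they are the supports of the simple factors of $R$. However, it need not permute the cosets of $L$. By Lemma~\ref{wreath}, it is enough to correct each element of $G$ by an element of $R$, one coset of $U$ at a time. So it suffices to prove the following: if a permutation $g$ of $U$ normalizes $T$, then $gLg^{-1}$ has the same orbits as some $T$-conjugate of $L$.

If $P=A_m$, then $L$ has the same orbits as $T$, and this is clear. Otherwise, multiply $g$ by a translation that centralizes $T$, so that $g$ fixes the $T$-orbit $\Delta$ of $0$. The normalizer of $T_0$ in $T$ is the stabilizer of the $Y$-orbit of $0$, since that stabilizer is a maximal subgroup and $T$ is simple. So the centralizer of $T$ on $\Delta$ is $Y$, and $g$ permutes the $Y$-orbits in $\Delta$. On these orbits $T$ acts faithfully, and $L$ maps into the cyclic group $\bar M$. By Lemma~\ref{frattini}, $gLg^{-1}$ is $T$-conjugate to $L$.
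\end{proof}

We now turn to the codes that admit a spread atom $P$. For a character $\psi$ of $Y$, let $V_\psi\le\F^M$ be the $P$-module of functions satisfying $v(x+y)=\psi(y)v(x)$ for $y\in Y$. It has dimension $m$. For a character $\varphi$ of $m\Z_n$, define $V^\varphi\le V$ in the same way. Restriction to $M$ is a $P$-isomorphism from $V^\varphi$ onto $V_\psi$, where $\psi=\varphi|_Y$. Every cyclic code is the direct sum of its intersections with the $n/m$ spaces $V^\varphi$. This proves the next lemma.

\begin{lemma}\label{slices}
A cyclic code $D$ admits the spread atom $P$ if and only if, for every $\varphi$, the restriction of $D\cap V^\varphi$ to $M$ is a $P$-submodule of $V_{\varphi|_Y}$.
\end{lemma}

The module $V_1$ is the direct sum of the constants and the zero-sum submodule $V_1^0$. Call $P$ \emph{plain} if $V_1^0$ and all $V_\psi$ with $\psi\ne1$ are irreducible.

\begin{lemma}\label{plain}
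A spread atom that is not plain is one of the groups listed in Theorem~\ref{main2}(2).
\end{lemma}

\begin{proof}
For types (a), (c) and (d), this follows from Theorem~\ref{modules} and the fact that $r\nmid e$. It remains to show that $P=\GL(d,q)/S$ is plain when $r\nmid q$.

Let $Q$ be the group of transvections with a fixed axis. It has order $q^{d-1}$. It acts trivially on the part of $V_\psi$ that is supported on the axis, and the part supported off the axis is its regular module. So each nontrivial character of $Q$ occurs exactly once in $V_\psi$. These characters are permuted transitively by the normalizer of $Q$ in $\GL(d,q)$. Hence $Q$ acts nontrivially on exactly one composition factor of $V_\psi$. On the others $\SL(d,q)$ acts trivially, since it is generated by conjugates of $Q$.

If $V_1^0$, or some $V_\psi$ with $\psi\ne1$, were reducible, it would therefore have a nonzero submodule or quotient on which $\SL(d,q)$ is trivial. But $\SL(d,q)$ is transitive on $M$. So its invariants and its coinvariants in $\F^M$ have dimension $1$, and both come from the summand of constants.
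\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Lemmas~\ref{case1} and~\ref{case2}, we may assume that (1) and (2) of Theorem~\ref{main1} fail. Then Theorem~\ref{main1}(3) holds, and so does \eqref{kernel}.

Suppose some $P=P_i$ is plain. The only submodules of the $V_\psi$ are then the obvious ones, and these are preserved by every permutation $h$ of $M$ that centralizes $Y$. The decomposition used in Lemma~\ref{slices} shows that the spread of any such $h$ lies in $G$.

If $Y\ne1$, let $h$ act as a generator of $Y$ on one $Y$-orbit and trivially on the others. Its spread centralizes $Z$, fixes every $Z$-orbit, and is not in $Z$. This contradicts \eqref{kernel}. So $Y=1$, and $G$ contains the spread group $S_m$. As $P\tl G$, we have $P=A_m$ or $S_m$, and so $\hat P=S_m\le G$. This group is normal in $G$, because $G$ permutes the cosets of $M$ and of $m\Z_n$.

In particular, $\hat P_i$ is a normal subgroup of $G$ for every $i$, since $A_m$ is plain. By Lemma~\ref{plain}, each $\hat P_i$ is in the required list. The inclusion in Theorem~\ref{main1}(3) now gives $G=\hat P_1\cdots\hat P_s\bigl(G\cap\AGL(1,\Z_n)\bigr)$.
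\end{proof}

\section{Applications}\label{applications}

\subsection{Codes whose automorphisms are affine}

Dobson and Witte \cite{DW} found the nonnormal Cayley digraphs of order $p^2$. Here is an analogous result for cyclic codes.

\begin{corollary}\label{normal}
Suppose $r\nmid n$ and $4\nmid n$. A cyclic code of length $n$ has a permutation automorphism outside $\AGL(1,\Z_n)$ if and only if it is $(L,U)$-composite for some $L$ and $U$, or it admits one of the spread atoms listed in Theorem~\ref{main2}(2).
\end{corollary}

\begin{proof}
Necessity is immediate from Theorem~\ref{main2}. For the converse, note first that no atom normalizes its subgroup $M$. Now suppose the code is $(L,U)$-composite. It admits the permutation $h$ that adds a generator of $L$ on $U$ and fixes all other points. If $h$ is affine, then so is the map $x\mapsto h(x)-x$, which takes exactly two values. The fibres of this map then have equal size, and its image is a subgroup. So $|U|=n/2$ and $|L|=2$, whence $4\mid n$.
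\end{proof}

\subsection{Almost all cyclic codes}

Let $k$ be the order of $q$ modulo $n$. The cyclic codes of length $n$ over $\F_q$ correspond, by $D\mapsto I(D)$, to the unions of orbits of $\langle q\rangle$ on $\Z_n$. There are at least $n/k$ such orbits.

\begin{corollary}\label{almostall}
Fix $\varepsilon>0$. Let $n\to\infty$ through coprime pairs $(n,q)$ such that
\[ k\le n^{\varepsilon/20}\qquad\text{and}\qquad\gcd(q^j-1,n)\le n^{1-\varepsilon}\ \text{ for }0<j<k. \]
Then the proportion of cyclic codes of length $n$ over $\F_q$ that are standard tends to $1$. In particular, this holds for the lengths $n=q^k-1$.
\end{corollary}

\begin{proof}
Choose a code at random, by including each orbit in $I$ independently with probability $1/2$. By Theorem~\ref{main2}, a code that is not standard falls under one of the three cases below.

\emph{Case 1. The code admits $x\mapsto tx$ for some $t\notin\langle q\rangle$.} Such a $t$ moves each of the $|\Z_n^*|/k$ orbits that consist of units. So this case has probability at most $n\,2^{-|\Z_n^*|/2k}$, which tends to $0$.

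\emph{Case 2. The code is $(L,U)$-composite.} Put $u=|U|$. For each of the at least $n/2$ elements $a\notin|L|\Z_n$, we have $a\in I$ if and only if $a+u\in I$. The congruence $a+u\equiv q^ja$ has no solution for $j=0$, and at most $n^{1-\varepsilon}$ solutions for each $j$ with $0<j<k$. So, for large $n$, at least $n/4k$ orbits must receive the same choice as some other orbit. Summing over $L$ and $U$, we see that this case has probability at most $n^22^{-n/8k}$.

\emph{Case 3. The code admits a spread atom $P$ from Theorem~\ref{main2}(2), and Case~1 does not apply.} Each of these atoms has an element that normalizes $M$ without centralizing it. Its spread is an affine map with multiplier $t\ne1$, where $t\equiv1\pmod{n/m}$. Since $t$ is a power of $q$, the hypothesis gives $m\ge n^\varepsilon$. For large $n$ this excludes the atoms of bounded degree. It also excludes $S_m$, which supplies $|\Z_m^*|>k$ multipliers. So $P=\GL(d,q_0)/S$, with $q_0=r^f$.

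We claim that each $V_\psi$ has at most $m^{0.9}$ composition factors, for large $m$. By Theorem~\ref{bardoesin}, it suffices to count the tuples for which $\sum a_jr^j$ lies in a given class modulo $q_0-1$. There are at most $d+1$ possible values for this sum. Fix one, and choose $a_0,a_1,\dots$ in turn. Each $a_j$ is determined modulo $r$, so it has at most $d$ possible values. If $(d,r)\ne(2,2)$, then $d\le r^{0.8(d-1)}$, so $d^f\le m^{0.8}$. If $d=r=2$, choose the digits in pairs. Then $a_j+2a_{j+1}$ is determined modulo $4$, which leaves at most $3\le4^{0.8}$ choices for the pair. In both cases there are at most $2(d+1)m^{0.8}$ tuples. As $d\le1+\log_2m$, the claim follows.

The module $V_\psi$ is multiplicity free for $M$, so a submodule is determined by its composition factors. By Lemma~\ref{slices}, at most $2^{(n/m)m^{0.9}}\le2^{n^{1-\varepsilon/10}}$ cyclic codes admit $P$. There are at most $n^4$ choices for the spread atom $P$, and there are at least $2^{n^{1-\varepsilon/20}}$ cyclic codes. So this case also has probability tending to $0$.

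Finally, if $n=q^k-1$ and $0<j<k$, then $\gcd(q^j-1,n)\le q^{k/2}-1\le n^{1/2}$, and $k\le\log_2(n+1)$. So we may take $\varepsilon=1/2$.
\end{proof}

\begin{remark}
A bound on $k$ alone would not suffice. Let $q=2$ and $n=9(2^j-1)$, with $\gcd(j,6)=1$. Then $1+n/3$ is a power of $2$ modulo $n$. So every binary cyclic code of length $n$ is $(L,U)$-composite with $|L|=3$ and $|U|=n/3$. By Corollary~\ref{normal}, none of them is standard.
\end{remark}

\begin{remark}
We have not settled the following problems.
\begin{itemize}
\item Describe the groups of cyclic codes when $r\mid n$. Theorem~\ref{main1} still applies, but the arguments of \S\ref{codes} use $r\nmid n$.
\item Extend Theorem~\ref{main2} to monomial automorphisms.
\item List the individual groups in cases (1) and (2) of Theorem~\ref{main1}, as Dobson and Witte \cite{DW} began to do for $n=p^2$.
\end{itemize}
\end{remark}

\end{document}
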